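\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\large\bf Bounded perturbations of superlinear second order systems\\
without periodic solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The scalar equation $\ddot x+V'(x)=p(t,x,\dot x)$, with $V'$ superlinear and $p$ bounded and $2\pi$-periodic in time, always has a $2\pi$-periodic solution. It is shown that this theorem of Fu\v{c}\'{\i}k, Lovicar and Struwe fails for the system $\ddot x+\nabla V(x)=p(t,x,\dot x)$ in every dimension $N\ge2$, even if $V$ is smooth and strictly convex and $p$ is small. For $N\ge4$ a second counterexample is given, in which $p$ does not depend on the velocity and $V$ is uniformly close to a quartic form and satisfies the Ambrosetti--Rabinowitz condition. As an application, it is proved that, for $N\ge6$, adding a bounded autonomous force can remove all of the infinitely many forced oscillations given by the Bahri--Berestycki theorem.
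\end{abstract}

\section{Introduction}

This paper deals with the solvability of the problem
$$
\left\{\begin{array}{l}
\ddot x+\nabla V(x)=p(t,x,\dot x),\\
x(t+2\pi)=x(t),
\end{array}\right.\leqno{(P)}
$$
in which $V:\R^N\to\R$ is smooth, $p$ is smooth, bounded and $2\pi$-periodic in $t$, and the restoring force is superlinear:

\medskip
\noindent{\bf (V1)}\quad $\la\nabla V(x),x\ra/|x|^2\to+\infty$ as $|x|\to\infty$.
\medskip

\noindent If $N=1$, then $(P)$ has a solution. This was proved by Fu\v{c}\'{\i}k and Lovicar \cite{FL} for $p=p(t)$ and by Struwe \cite{St} in general. Capietto, Mawhin and Zanolin \cite{CMZ} derived it from a continuation theorem; see \cite{Gi} for the history and for time dependent restoring forces. The solutions of $(P)$ are not a priori bounded, and the proofs rely instead on the number of turns made by a solution in the phase plane.

For $N\ge2$ the existence theory follows two lines. The first concerns weakly coupled systems, in which turns can still be counted in each coordinate plane (see \cite{CMZ} and, for Hamiltonian systems, \cite{BO}, \cite{FS}). The second allows any coupling but needs a variational structure. Bahri and Berestycki \cite{BB} showed that $\ddot x+\nabla V(x)=f(t)$ has infinitely many $2\pi$-periodic solutions, for every $2\pi$-periodic $f$, if $V$ satisfies the Ambrosetti--Rabinowitz condition, which is stronger than (V1):

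\medskip
\noindent{\bf (V2)}\quad there is $\mu>2$ such that $0<\mu V(x)\le\la\nabla V(x),x\ra$ for large $|x|$.
\medskip

\noindent Long \cite{Lo} extended this to more general Hamiltonian perturbations. Examples of forced systems with no periodic solution are known when the leading nonlinearity is not a gradient \cite{BH}. To our knowledge it has remained open whether the scalar theorem itself holds for systems, that is, whether (V1), or at least (V2), makes $(P)$ solvable for every bounded $p$.

We answer this in the negative. Under (V1) the scalar theorem holds in dimension one only (Theorem \ref{thA}). For $N\ge4$ it fails also under (V2) and with $p=p(t,x)$ (Theorem \ref{thB}). For $N\ge6$ one can even take $p=f(t)-h(x)$ (Theorem \ref{thC}).

It is an old observation that a dissipative perturbation can destroy all nontrivial periodic solutions (see \cite{Ha}). The difficulty lies in the trivial one, which has a nonzero fixed point index and so survives local modifications. We move it to infinity along an unbounded path of approximate periodic solutions, in analogy with the classical way of removing a zero of a vector field on an open manifold. Along the path two degrees of freedom oscillate in turn, and the frequency of each is raised while it is at rest. Under (V2) the path has to be very long, and we obtain it from a finite version of Whitney's idea \cite{Wh} of a function that is not constant on an arc of critical points.

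Section 2 collects integral identities and two facts about scalar oscillators. The planar counterexample is built in Section 3. In Section 4 we construct a potential of quartic growth together with the path mentioned above, and in Section 5 the corresponding perturbation. Section 6 contains the application to forced autonomous systems.

\section{Identities for periodic solutions}

Throughout, {\em smooth} means $C^\infty$, {\em periodic} means $2\pi$-periodic, $\T=\R/2\pi\Z$, and $\int$ without limits is the integral over a period. Other periods are obtained by rescaling time. The space $\C^m$ carries the real scalar product $\la z,w\ra=\mathrm{Re}\sum z_l\bar w_l$.

\begin{Lem}\label{ident}
{\em (i)} Any solution of $(P)$ satisfies $\int\la p,\dot x\ra\,dt=0$.\\
{\em (ii)} If $V\ge0$, then along any solution of $(P)$ the function $\varrho:=(|\dot x|^2+2V(x))^{1/2}$ satisfies $\max\varrho-\min\varrho\le\pi\sup|p|$.\\
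{\em (iii)} If $z:\T\to\C^m$ satisfies $\ddot z+G=iY$, with $G,Y$ continuous and $\la G,iz\ra\equiv0$, then $\int\la Y,z\ra\,dt=0$.
\end{Lem}
\pf We have $\frac{d}{dt}\varrho^2=2\la p,\dot x\ra$. This gives (i) and, since $|\dot x|\le\varrho$, shows that $\varrho$ is Lipschitz with constant $\sup|p|$, which gives (ii). Part (iii) follows from $\frac d{dt}\la\dot z,iz\ra=\la Y,z\ra$. \epf

The next two lemmas concern a bounded friction which is strong at small velocities.

\begin{Lem}\label{over}
Let $\eps>0$, $M\ge1$, and let $A,K$ be continuous periodic functions with $A\ge1$ and $2A+2<K\le M$. Let $y$ be a periodic solution of
$$\ddot y+A(t)y=-\eps\tanh(K(t)\dot y/\eps).$$
If $|(y,\dot y)|\le\delta(M):=\eps M^{-1}e^{-2\pi(1+2M)}$ at some time, then $y\equiv0$.
\end{Lem}
\pf The derivative of $(y,\dot y)$ has norm at most $(1+2M)|(y,\dot y)|$. By the Gronwall inequality and periodicity, $|K\dot y|\le\eps$ at all times. Since $s^{-1}\tanh s\ge1/2$ for $|s|\le1$, the equation reads $\ddot y+b(t)\dot y+A(t)y=0$ with $b\ge K/2>A+1$.

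Suppose that $y\not\equiv0$. We may assume that $y$ has a positive maximum at some $t_0$. The function $u=\dot y/y$ vanishes at $t_0$ and satisfies $\dot u=-u^2-bu-A$. The right-hand side is negative for $u=0$ and positive for $u=-1$. Hence $-1<u<0$ and $y>0$ for all $t>t_0$. So $y$ is strictly decreasing for $t>t_0$, which contradicts periodicity. \epf

\begin{Lem}\label{lin}
Let $\eps,\delta>0$, $M\ge1$, and let $\omega$ be a positive integer. There is $\gamma>0$ such that, for all continuous periodic $e,K$ with $\int|e|\,dt\le\gamma$ and $1\le K\le M$,\\
{\em (i)} the equation $\ddot y+\omega^2y=\eps\cos\omega t+e(t)$ has no periodic solution;\\
{\em (ii)} every periodic solution of $\ddot y+\omega^2y=-\eps\tanh(K(t)\dot y/\eps)+e(t)$ satisfies $|(y,\dot y)|\le\delta$.
\end{Lem}
\pf (i) Multiplying by $\cos\omega t$ and integrating, we get $\pi\eps\le\gamma$. So any $\gamma<\pi\eps$ will do.

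(ii) Put $\mu=\max|\dot y|$. Integration of the equation shows that the mean of $y$ is at most $M\mu+\gamma$ in absolute value. Hence
\begin{equation}\label{ybound}
|y|\le(M+2\pi)\mu+\gamma,
\end{equation}
and $|\ddot y-e|\le C(\mu+\gamma)$ with $C=C(\omega,M)\ge1$. Suppose that $\mu\ge4\gamma$. Then $|\dot y|\ge\mu/2$ on an interval of length $1/(5C)$ starting at a maximum point of $|\dot y|$. Multiplying the equation by $\dot y$, we obtain
$$
\frac1{5C}\cdot\frac\mu2\cdot\eps\tanh\frac{\mu}{2\eps}\le\int\eps\tanh(K\dot y/\eps)\,\dot y\,dt=\int e\dot y\,dt\le\gamma\mu .
$$
Thus either $\mu<4\gamma$ or $\eps\tanh(\mu/2\eps)\le10C\gamma$. In view of (\ref{ybound}), the assertion holds for small $\gamma$. \epf

\section{Convex potentials in dimension two and higher}

From now on $j(n):=1$ for odd $n$ and $j(n):=2$ for even $n$.

\begin{Th}\label{thA}
For any $N\ge2$ and $\eps>0$ there exist a smooth $V:\R^N\to\R$, satisfying {\em (V1)} and $D^2V\ge\frac12I$, and a smooth $p:\T\times\R^{2N}\to\R^N$ with $|p|\le\eps$, such that $(P)$ has no solution.
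\end{Th}

The proof uses the fact that a solution of high energy spends little time near the origin.

\begin{Lem}\label{core}
For any $M\ge1$, $r\ge0$ and $\tau>0$ there is $\Lambda=\Lambda(M,r,\tau)$ with the following property. Let $V\ge0$, $|p|\le1/4$, and let $x$ be a solution of $(P)$ along which
$$|x|^2\le2V(x)\le M|x|^2,\qquad|\nabla V(x)|\le M|x|,\qquad\varrho\ge\Lambda.$$
Then the set $\{t\in\T:|x(t)|\le r\}$ has measure at most $\tau$.
\end{Lem}
\pf Let $\lambda=\min\varrho$, and let $\tau'$ be the measure in question. By Lemma \ref{ident} (ii), $|x|\le\lambda+1$. The function $\phi(x)=(1+|x|^2)^{1/2}$ satisfies $|\nabla\phi|\le1$ and $D^2\phi\ge(1+|x|^2)^{-3/2}I$. Since $\int\frac{d^2}{dt^2}\phi(x)\,dt=0$,
$$
\frac{\lambda^2-Mr^2}{(1+r^2)^{3/2}}\,\tau'\le\int D^2\phi(x)(\dot x,\dot x)\,dt\le\int|\ddot x|\,dt\le2\pi\big(M(\lambda+1)+1\big).
$$
Hence $\tau'\le\tau$ if $\lambda$ is large. \epf

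\noindent{\bf Proof of Theorem \ref{thA}.} It is enough to treat $N=2$. For larger $N$ one adds $\sum_{l>2}(x_l^2+x_l^4)$ to $V$ and sets $p_l=0$ for $l>2$. It also suffices to bound each component of $p$ by $\eps$, and we may assume that $\eps\le1/6$, so that $|p|\le1/4$.

\noindent{\bf Step 1.} We define the potential. Put $M_n=4(n+1)^2+4$ and $\delta_n=\delta(M_n)$. Let $\gamma_n$ be a constant for which Lemma \ref{lin} holds with $\delta=\delta_n$, $M=M_n$ and both $\omega=n$ and $\omega=n+1$. Start from $r_1=0$. Given $r_n$, choose
\begin{equation}\label{Lam}
\Lambda_n\ge\max\Big\{r_n+1,\ \Lambda\Big(M_{n+1},\,r_n,\,\frac{\gamma_n}{1+M_{n+1}r_n}\Big)\Big\},\qquad R_n:=\Lambda_n+10,
\end{equation}
and set
$$a_{j(n)}(r)=n^2\ \text{ and }\ a_{j(n+1)}(r)=(n+1)^2\quad\text{for }r_n\le r\le R_n.$$
On an interval $[R_n,r_{n+1}]$ keep $a_{j(n+1)}$ constant and let $a_{j(n)}$ increase to $(n+2)^2$. If $r_{n+1}$ is large, this can be done so slowly, in the variable $\log r$, that $a_1,a_2$ are smooth on $[0,\infty)$ and
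$$0\le ra_l'(r)\le1/5,\qquad r^2|a_l''(r)|\le1/5 .$$
Define $V(x)=\frac12a_1(|x|)x_1^2+\frac12a_2(|x|)x_2^2$. Then $\partial_lV=A_l(x)x_l$, where
\begin{equation}\label{Al}
A_l(x)=a_l(|x|)+\frac{a_1'(|x|)x_1^2+a_2'(|x|)x_2^2}{2|x|}\in\Big[a_l(|x|),\,a_l(|x|)+\frac1{10}\Big].
\end{equation}
As $a_l\to\infty$, (V1) holds. A second differentiation shows that $D^2V$ differs from $\mathrm{diag}(a_1,a_2)$ by a matrix of norm at most $\frac25+\frac1{10}$. So $D^2V\ge\frac12I$.

\noindent{\bf Step 2.} We define the perturbation as a function of $(t,x,v)$, where $v$ stands for $\dot x$. Let $K(x)=2a_1(|x|)+2a_2(|x|)+4$. Then $2A_l+2<K\le M_n$ for $|x|\le R_n$. Put
$$F_l=-\eps\tanh(K(x)v_l/\eps),\qquad H_n=\eps\cos nt .$$
For a given $n$ write $j=j(n)$ and $k=j(n+1)$. Take a smooth $\theta_n:\R^2\to[0,1]$ which equals $1$ at the origin and vanishes outside the disc of radius $\delta_n$, and put
$$T_n=\theta_n(x_k,v_k)H_n+(1-\theta_n(x_k,v_k))F_j .$$
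Consider five forces $Q^n_0,\dots,Q^n_4$ with the following components:
$$
\begin{array}{c|ccccc}
 &Q_0^n&Q_1^n&Q_2^n&Q_3^n&Q_4^n\\ \hline
\text{component }j&T_n&H_n&H_n&F_j&F_j\\
\text{component }k&F_k&F_k&H_{n+1}&H_{n+1}&T_{n+1}
\end{array}
$$
Note that $Q_4^n=Q_0^{n+1}$. Let $\varrho=(|v|^2+2V(x))^{1/2}$, $I_1=[0,\Lambda_1+1]$ and $I_n=[\Lambda_{n-1}+8,\Lambda_n+1]$ for $n\ge2$. Set
$$
p=Q_0^n\ \text{ if }\varrho\in I_n,\qquad p=Q_s^n\ \text{ if }\Lambda_n+2s\le\varrho\le\Lambda_n+2s+1\quad(0\le s\le4).
$$
In the remaining gaps let $p$ be a convex combination of $Q_s^n$ and $Q^n_{s+1}$, with coefficients depending on $\varrho$ and chosen so that $p$ is smooth.

\noindent{\bf Step 3.} Suppose that $x$ solves $(P)$. The intervals $I_n$ and $[\Lambda_n+2s,\Lambda_n+2s+3]$, $0\le s\le3$, cover $[0,\infty)$, and consecutive ones overlap in length $1$. By Lemma \ref{ident} (ii), $\varrho$ stays in one of them along $x$. For the corresponding $n$ we have $|x|\le\varrho\le R_n$.

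Assume first that $\varrho$ stays in $[\Lambda_n+2s,\Lambda_n+2s+3]$. We have $A_j=n^2$ and $A_k=(n+1)^2$ whenever $|x(t)|\ge r_n$. So (\ref{Lam}) and Lemma \ref{core} give
$$
\ddot x_j+n^2x_j=p_j+e_j,\qquad\ddot x_k+(n+1)^2x_k=p_k+e_k,
$$
where $e_j$ and $e_k$ have $L^1$ norm at most $\gamma_n$. If $s=1$, then $p_j=H_n$, and if $s=2$, then $p_k=H_{n+1}$. Both contradict Lemma \ref{lin} (i). If $s=0$, then $p_k=F_k$, and Lemmas \ref{lin} (ii) and \ref{over} give $x_k\equiv0$. Then $T_n=H_n$ along $x$, so $p_j=H_n$, which is again impossible. If $s=3$, then in the same way $x_j\equiv0$ and $p_k=H_{n+1}$, a contradiction.

Assume now that $\varrho$ stays in $I_n$. If $|(x_k,\dot x_k)|>\delta_n$ at all times, then $p=(F_1,F_2)$ along $x$. By Lemma \ref{ident} (i), $x$ is constant. Hence $\nabla V(x)=0$ and $x=0$, contrary to $|(x_k,\dot x_k)|>\delta_n$. So Lemma \ref{over} applies and gives $x_k\equiv0$ and $p_j=H_n$. Thus
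$$\ddot x_j+n^2x_j=H_n+e,\qquad e=(n^2-A_j(x))x_j .$$
If $n=1$, then $e=0$. If $n\ge2$, then $a_j=n^2$ on $[r_{n-1},R_n]$. By (\ref{Al}) and $x_k\equiv0$, the function $e$ vanishes whenever $|x(t)|\ge r_{n-1}$. Since $\varrho\ge\Lambda_{n-1}$, (\ref{Lam}) and Lemma \ref{core} yield $\int|e|\,dt\le\gamma_{n-1}$. In both cases we contradict Lemma \ref{lin} (i). \epf

\section{A potential of quartic growth}

The potential of Section 3 is quadratic on large annuli and so violates (V2). We now construct a potential of quartic growth whose gradient is close to a resonant linear map only along a curve.

Let $e_1,e_2$ be the standard basis of $\R^2$. For $n\ge0$ put $\nu_n=\max\{n,1\}$ and $P_n=ne_{j(n)}$, and let $\Omega_n$ be the diagonal matrix with
$$\Omega_ne_{j(n)}=\nu_ne_{j(n)},\qquad\Omega_ne_{j(n+1)}=\nu_{n+1}e_{j(n+1)}.$$

\begin{Prop}\label{pot}
For any $\eps>0$ there exist a smooth $U:\R^2\to\R$, numbers $d_n\in(0,\frac1{10})$ and smooth embedded arcs $\Gamma_n\subset\R^2$ from $P_n$ to $P_{n+1}$, $n\ge0$, such that\\
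{\em (i)} $U$ is even in each variable and vanishes near the axes, $|U|\le\eps$ and $|\nabla U(x)|\le5(1+|x|^2)$;\\
{\em (ii)} $n<|x|<n+1$ on $\Gamma_n$, except at the end points;\\
{\em (iii)} for $m\in\{n,n+1\}$, the points of $\Gamma_n$ with $\big||x|-m\big|\le4d_m$ lie on the half-axis $[0,\infty)e_{j(m)}$;\\
{\em (iv)} the function $W(x)=\frac14|x|^4+U(x)$ satisfies $|\nabla W(x)-\Omega_n^2x|<\eps$ on $\Gamma_n$.
\end{Prop}
\pf Fix $n$, and let
$$f(x)=\tfrac12|\Omega_nx|^2-\tfrac14|x|^4,\qquad\Delta_n=\{x:x_1,x_2>0,\ n<|x|<n+1\}.$$
Then $\nabla f$ vanishes at $P_n$ and $P_{n+1}$, and $|\nabla f(x)|\le|x|(2|x|+1)$ in $\Delta_n$. Let $c\subset\Delta_n$ be the open arc from $P_n$ to $P_{n+1}$ given, for $0<\lambda<1$, by
$$x_{j(n)}^2=(1-\lambda)\sigma,\qquad x_{j(n+1)}^2=\lambda\sigma,\qquad\sigma=(1-\lambda)n^2+\lambda(n+1)^2 .$$
On $c$ we have $f=\sigma^2/4$ if $n\ge1$, and $f=\lambda/2-\lambda^2/4$ if $n=0$. In both cases $df/d\lambda>0$.

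Choose $f(P_n)<\alpha_0<\alpha_1<\alpha_2<\alpha_3<f(P_{n+1})$ so that $|\nabla f|<\eps/4$ on the parts of $c$ where $f\le\alpha_1$ or $f\ge\alpha_2$. Let $\vartheta$ be the signed distance to $c$. For small $h>0$, the pair $(f,\vartheta)$ is a smooth coordinate system near a rectangle
$$\Pi=\{\alpha_0\le f\le\alpha_3,\ |\vartheta|\le h\}\subset\Delta_n$$
lying along $c$, and $|\nabla f|<\eps/4$ on its end pieces $\Pi\cap\{f\le\alpha_1\}$ and $\Pi\cap\{f\ge\alpha_2\}$. Take smooth functions $\phi,\rho,\chi_0,\chi_1$ on $\R$ such that
\begin{itemize}
\item $\phi$ is $1$-periodic, $\phi'=1$ on $[0,\frac12]$ and $|\phi'|\le2$;
\item $0\le\rho\le1$, $\rho=1$ on $[\alpha_1,\alpha_2]$, and $\rho$ is supported in $(\alpha_0,\alpha_3)$;
\item $\chi_0,\chi_1\ge0$ are supported in $(-h,h)$, $\chi_0+\chi_1\le1$ with equality on $[0,\frac h2]$, and $\chi_0(0)=\chi_1(\frac h2)=1$.
\end{itemize}
For $\delta>0$ define $U_n=0$ outside $\Pi$ and
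$$U_n=\delta\,\rho(f)\Big[\chi_0(\vartheta)\,\phi\Big(\frac f\delta\Big)+\chi_1(\vartheta)\,\phi\Big(\frac f\delta+\frac12\Big)\Big]\quad\text{in }\Pi .$$
As $\delta\to0$, we have uniformly $U_n=O(\delta)$ and $\nabla U_n=g\nabla f+O(\delta)$, where
$$g=\rho(f)\Big[\chi_0(\vartheta)\,\phi'\Big(\frac f\delta\Big)+\chi_1(\vartheta)\,\phi'\Big(\frac f\delta+\frac12\Big)\Big],\qquad|g|\le2 .$$
The last bracket equals $1$ on the connected meander which is the union of the sets
$$\{\vartheta=0,\ f/\delta\in[0,\tfrac12]+\Z\},\qquad\{\vartheta=\tfrac h2,\ f/\delta\in[\tfrac12,1]+\Z\},$$
$$\{0\le\vartheta\le\tfrac h2,\ f/\delta\in\tfrac12\Z\}.$$
So $\nabla U_n-\nabla f=O(\delta)$ on the part of the meander with $\alpha_1\le f\le\alpha_2$. On the end pieces of $\Pi$ we have $|\nabla U_n-\nabla f|\le\frac34\eps+O(\delta)$. Fix $\delta$ so small that $U_n$ obeys the two bounds in (i) and $|\nabla U_n-\nabla f|<\eps$ on these sets. The last inequality holds on $c\setminus\Pi$, too. It therefore holds along a path in $\Delta_n$ leading from $P_n$ to $P_{n+1}$.

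Put $U(x)=\sum_nU_n(|x_1|,|x_2|)$. Then (i) holds. Since $\nabla W-\Omega_n^2x=\nabla U_n-\nabla f$ on $\overline\Delta_n$, the open set $G_n=\{|\nabla W-\Omega_n^2x|<\eps\}$ contains the above path and small discs about its end points. These discs meet the annulus $\{n<|x|<n+1\}$ in connected sets. Hence, within the intersection of $G_n$ with the annulus, a short radial segment issuing from $P_n$ along $e_{j(n)}$ can be joined by a polygonal line to a short radial segment ending at $P_{n+1}$. Erasing loops and rounding corners gives $\Gamma_n$. Finally, (iii) holds if the $d_m$ are small enough. \epf

\section{Perturbations independent of the velocity}

We come to the second main result.

\begin{Th}\label{thB}
For any $N\ge4$ and $\eps>0$ there exist smooth $V:\R^N\to\R$ and $p:\T\times\R^N\to\R^N$, with $|p|\le\eps$, such that
$$\ddot x+\nabla V(x)=p(t,x)$$
has no periodic solution and, for a positive definite quartic form $V_0$,
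\begin{equation}\label{quartic}
|V-V_0|\le\eps,\qquad|\nabla V(x)-\nabla V_0(x)|\le5(1+|x|^2).
\end{equation}
In particular, {\em (V2)} holds with any $\mu\in(2,4)$. For $N=4$ one can take $V_0=\frac14|x|^4$.
\end{Th}

Adding uncoupled equations $\ddot x_l+x_l^3=0$ reduces the theorem to $N=4$, and it suffices to obtain $|p|\le3\eps$. We identify $\R^4$ with $\C^2$ and put $V(z)=W(|z_1|,|z_2|)$, with $W$ from Proposition \ref{pot}. Then $V$ is smooth, satisfies (\ref{quartic}), and $\la\nabla V(z),iz\ra=0$. We first describe a family of perturbations and prove two lemmas about it.

In the shell $\Sigma_n=\{n\le|z|\le n+1\}$ we use the rotating coordinates
$$z=e^{it\Omega_n}w,\qquad w=x+iy,\quad x,y\in\R^2 .$$
The curves $\zeta(t)=e^{it\Omega_n}x^*$, with $x^*\in\Gamma_n$ and $n\ge0$, are called {\em circular motions}. Their graphs fill a closed set $S\subset\T\times\C^2$. Whenever $\big||z|-m\big|<4d_m$ for an integer $m\ge0$, we write $j=j(m)$ and $k=j(m+1)$. In this region $x_j+iy_j=e^{-i\nu_mt}z_j$ on both sides of the sphere $|z|=m$, and $z_k=0$ on $S$.

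Consider the linear system
\begin{equation}\label{rot}
\ddot x-2\Omega_n\dot y+y=h_1(t),\qquad\ddot y+2\Omega_n\dot x=h_2(t).
\end{equation}
For each diagonal entry $\omega$ of $\Omega_n$, it acts on the $l$-th Fourier coefficients by the matrix
$$\begin{pmatrix}-l^2&1-2i\omega l\\2i\omega l&-l^2\end{pmatrix},$$
whose determinant is $l^4-4\omega^2l^2-2i\omega l$. For $l\ne0$ these matrices are invertible, and the inverses are bounded. So there is $C_n>0$ such that every periodic solution of (\ref{rot}) satisfies
\begin{equation}\label{four}
\|w-[w]\|_{L^2}\le C_n\|(h_1,h_2)-b\|_{L^2}\quad\text{for every constant }b\in\R^4,
\end{equation}
where $[w]$ is the mean of $w$. Put $\kappa_n=1/(4(n+1)C_n)$.

Fix the following smooth functions.
\begin{itemize}
\item $\beta:[0,\infty)\to[0,1]$ equals $1$ if $|r-m|\le d_m$ for some $m$, and vanishes if $|r-m|\ge2d_m$ for all $m$. We put $\beta_0=\beta$ on $[0,\frac12]$ and $\beta_0=0$ elsewhere.
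\item $\psi:\R\to\R$ is negative on $(-\infty,0)$ and zero on $[0,\infty)$.
\item $v_n$ is the signed distance to $\Gamma_n$, defined in a tubular neighbourhood of the open arc. It is positive on the left side of $\Gamma_n$, oriented from $P_n$ to $P_{n+1}$.
\item $B(r)$, $r\ge0$, is a real diagonal matrix. It equals $\Omega_n^2$ on $(n,n+1)$, except that, for each $m\ge1$, the entry with index $k=j(m+1)$ is changed for $|r-m|<d_m$ so as to become smooth.
\end{itemize}
With $x^\perp=(-x_2,x_1)$, define in $\Sigma_n$, near $S$,
\begin{equation}\label{X}
\begin{array}{l}
X=\beta(|z|)\big(\psi(x_j)e_j+x_ke_k\big)+(1-\beta(|z|))\,\kappa_nv_n(x)\,x^\perp,\\[1mm]
Z=e^{it\Omega_n}(X+iy).
\end{array}
\end{equation}
For $\big||z|-m\big|<d_m$ this gives $Z_j=e^{i\nu_mt}(\psi(x_j)+iy_j)$ and $Z_k=z_k$, whichever shell is used. So $Z$ is a smooth function of $(t,z)$ in a neighbourhood of $S$. It vanishes on $S$, and
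\begin{equation}\label{Zz}
\la Z,z\ra=|y|^2+\beta(|z|)\big(\psi(x_j)x_j+x_k^2\big)\ge0 .
\end{equation}
Near its ends $\Gamma_n$ runs outwards along a positive half-axis. There $v_n=x_2$ if $j=1$, and $v_n=-x_1$ if $j=2$. In both cases the $j$-th component of $v_nx^\perp$ is $-x_k^2$. Consequently,
\begin{equation}\label{Xj}
X_j\le0\quad\text{near every point of $S$ with }\big||z|-m\big|<4d_m .
\end{equation}

By Proposition \ref{pot} (iv), $S$ has an open neighbourhood in which $|Z|<\eps$ and $|\nabla V(z)-B(|z|)z|<\eps$. Let $\chi:\T\times\C^2\to[0,1]$ be smooth, supported in this neighbourhood and equal to $1$ near $S$. Put
$$Y=\chi Z+(1-\chi)\frac{\eps z}{\sqrt{1+|z|^2}},\qquad\xi=z+\beta_0(|z|)e^{it}e_{j(0)},\qquad D=\la Y,z\ra .$$
Then $D\ge0$. Since $\chi=1$ at $z=0$, we have
\begin{equation}\label{D0}
D=0\quad\Longrightarrow\quad\chi=1\ \text{ and }\ \la Z,z\ra=0 .
\end{equation}
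We study the equation
$$\ddot z+\chi B(|z|)z+(1-\chi)\nabla V(z)=i\big(Y-\eta(|z|)\xi\big).\leqno{(E_\eta)}$$
A smooth $\eta:[0,\infty)\to(0,\infty)$, constant near $0$, is called {\em admissible} if $\eta(|z|)|\xi|\le\eps$ everywhere and, for each $n$, the derivative of $w\mapsto\eta(|w|)w$ has norm at most $1/(3C_n)$ on $\Sigma_n$. For such $\eta$, the equation $(E_\eta)$ has the form $\ddot z+\nabla V(z)=p(t,z)$ with $p$ smooth and $|p|\le3\eps$. The circular motions solve $(E_0)$, that is, the equation with $\eta=0$.

\begin{Lem}\label{local}
Every circular motion $\zeta$ has a neighbourhood in $C(\T,\C^2)$ which contains no solution of $(E_\eta)$ for any admissible $\eta$.
\end{Lem}
\pf Let $\zeta(t)=e^{it\Omega_n}x^*$, and let $z$ be a periodic solution uniformly close to $\zeta$. The closeness required below does not depend on $\eta$. We may assume that $\chi=1$ along $z$.

Suppose first that $\big||x^*|-m\big|<3d_m$ for some $m$. The imaginary part of the $j$-th equation, in rotating coordinates, is
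\begin{equation}\label{jeq}
\ddot y_j+2\nu_m\dot x_j=X_j-\eta(|z|)\big(x_j+\beta_0(|z|)\big).
\end{equation}
We have $x_j^*+\beta_0(|x^*|)>0$. Together with (\ref{Xj}), this shows that the right-hand side is negative along $z$. But the left-hand side has mean zero, a contradiction.

In the remaining case, $\beta=0$ and $B=\Omega_n^2$ in a ball about $x^*$ contained in $\Sigma_n$. There $(E_\eta)$ takes the form (\ref{rot}) with
$$(h_1,h_2)=h(w):=\big(\eta(|w|)y,\ \kappa_nv_n(x)x^\perp-\eta(|w|)x\big).$$
The derivative of $\kappa_nv_n(x)x^\perp$ at $x^*$ has norm $\kappa_n|x^*|\le1/(4C_n)$. So, in a smaller ball, $h$ is Lipschitz with constant $2/(3C_n)$. Applying (\ref{four}) with $b=h([w])$, we get $\|w-[w]\|_{L^2}\le\frac23\|w-[w]\|_{L^2}$. Hence $w$ is constant and $h_2=0$. This is impossible, because $\la h_2,x\ra=-\eta|x|^2<0$. \epf

\begin{Lem}\label{global}
For each integer $m\ge0$ there is $c_m>0$ with the following property. Let $\eta$ be admissible, with $\eta|\xi|\le c_m$ for $m-1\le|z|\le m+2$. Let $z$ be a periodic solution of $(E_\eta)$ and $J_m(z)=\{t\in\T:z(t)\in\Sigma_m\}$. Then the measure of $J_m(z)$ satisfies
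$$c_m\,|J_m(z)|\le\int D(t,z(t))\,dt .$$
\end{Lem}
\pf Otherwise, for each $l\ge1$ there are an admissible $\eta_l$ and a periodic solution $z^l$ of $(E_{\eta_l})$ such that $\eta_l|\xi|\le1/l$ for $m-1\le|z|\le m+2$ and
$$l\int D(t,z^l(t))\,dt<|J_m(z^l)| .$$
Recall the one-sided maximal inequality (the rising sun lemma): for $0\le u\in L^1(\R)$, the set of $t$ with $\sup_{h>0}h^{-1}\int_t^{t+h}u>\lambda$ has measure at most $\lambda^{-1}\|u\|_{L^1}$. Apply it with $\lambda=2/l$ to the restriction of $D(t,z^l(t))$ to $[0,4\pi]$. We find $t_l\in[0,2\pi]$ such that $z^l(t_l)\in\Sigma_m$ and
\begin{equation}\label{max}
\frac1h\int_{t_l}^{t_l+h}D(t,z^l(t))\,dt\le\frac2l\qquad\text{for all }0<h\le2\pi .
\end{equation}
Passing to a subsequence, we may assume that $t_l\to t_*$, that $z^l(t_l)\to z_*\in\Sigma_m$, and that $\dot z^l(t_l)$ either converges or tends to infinity.

Suppose that $\lambda_l:=|\dot z^l(t_l)|\to\infty$. We may assume that $\dot z^l(t_l)/\lambda_l$ converges to a unit vector $q$. The forces in $(E_{\eta_l})$ are bounded on bounded sets, uniformly in $l$. Therefore $z^l(t_l+s/\lambda_l)\to z_*+sq$, locally uniformly in $s\ge0$. Using (\ref{max}) with $h=L/\lambda_l$ for arbitrary $L>0$, we obtain $D(t_*,z_*+sq)=0$ for all $s\ge0$. This ray meets every sphere $|z|=n$ with $n$ large. By (\ref{D0}) and (\ref{Zz}), the coordinate $z_{j(n+1)}$ vanishes at the meeting point. Thus both coordinates of $z_*+sq$, which are affine in $s$, have infinitely many zeros. This contradicts $q\ne0$.

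Suppose now that $\dot z^l(t_l)$ converges, and let $z$ solve $(E_0)$ with the limit data at $t_*$. Since $\eta_l\xi\to0$ uniformly near $\Sigma_m$, continuous dependence and (\ref{max}) show that $D(t,z(t))=0$ on some interval $[t_*,t_*+h]$. By (\ref{D0}), $\chi=1$ and $\la Z,z\ra=0$ there. We claim that, after decreasing $h$, $z$ agrees on this interval with a circular motion.

If $\beta(|z_*|)>0$, then (\ref{Zz}) gives $z_k=0$, $y_j=0$ and $x_j\ge0$. So $X_j=0$, and (\ref{jeq}) with $\eta=0$ shows that $x_j$ is constant. The claim follows from Proposition \ref{pot} (iii).

If $\beta(|z_*|)=0$, then $z_*$ is an interior point of $\Sigma_m$ and $B=\Omega_m^2$ near it. We have $y=0$ and $\la X,x\ra=0$, and the equation becomes
$$\ddot x=0,\qquad2\Omega_m\dot x=X .$$
Hence $\la\Omega_m\dot x,x\ra=0$, and differentiation gives $\la\Omega_m\dot x,\dot x\ra=0$. So $x$ is constant and $X=0$. By (\ref{X}), $v_m(x)=0$, that is, $x\in\Gamma_m$. The claim is proved.

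By uniqueness, $z$ is a circular motion for all times, and it lies in $\Sigma_m$. Continuous dependence now yields $z^l\to z$ uniformly on a whole period. This contradicts Lemma \ref{local}. \epf

\noindent{\bf Proof of Theorem \ref{thB}.} Choose an admissible $\eta$ such that, for every $m\ge0$,
$$\eta|\xi|\le c_m\ \text{ for }m-1\le|z|\le m+2,\qquad\eta\,|\la\xi,z\ra|\le2^{-m-2}c_m\ \text{ on }\Sigma_m .$$
On each bounded interval these requirements, together with admissibility, follow from finitely many positive upper bounds for $\eta$ and $|\eta'|$. They are met by a sum of small positive multiples of the members of a smooth locally finite partition of unity.

Suppose that $z$ is a periodic solution of $(E_\eta)$. Both $B(|z|)z$ and $\nabla V(z)$ are orthogonal to $iz$. By Lemma \ref{ident} (iii) and Lemma \ref{global},
$$\int D\,dt=\int\eta\,\la\xi,z\ra\,dt\le\sum_{m\ge0}2^{-m-2}c_m|J_m(z)|\le\frac12\int D\,dt .$$
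So $\int D\,dt=0$, and by Lemma \ref{global} all the sets $J_m(z)$ have measure zero. This is absurd, since they cover $\T$. \epf

\section{Forced autonomous systems}

Finally we move the whole time dependence into a single harmonic forcing term, as in the theorems of \cite{FL} and \cite{BB}.

\begin{Th}\label{thC}
For any $N\ge6$ and $\eps>0$ there exist a smooth $V$ satisfying {\em (\ref{quartic})}, and hence {\em (V2)}, a smooth $h:\R^N\to\R^N$ with $|h|\le\eps$, and $\delta\in(0,\eps)$, such that
$$\ddot x+\nabla V(x)+h(x)=\delta\,(\cos t,\sin t,0,\dots,0)$$
has no periodic solution.
\end{Th}

\begin{Lem}\label{clock}
Let $\eps>0$. For all small $\delta>0$ the equation
\begin{equation}\label{cl}
\ddot u+|u|^2u-\frac{i\eps u}{\sqrt{1+|u|^2}}=\delta e^{it},\qquad u\in\C,
\end{equation}
has exactly one periodic solution, and it has the form $be^{it}$ with $b\ne0$.
\end{Lem}
\pf Let $u=u_l$ be periodic solutions for $\delta=\delta_l\to0$. Lemma \ref{ident} (iii) gives $\eps\int|u|^2(1+|u|^2)^{-1/2}dt\le\delta\int|u|\,dt$. Hence, for any $s>0$,
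$$\int|u|\,dt\le2\pi s+\frac{\delta\sqrt{1+s^2}}{\eps s}\int|u|\,dt,$$
and so $\int|u_l|\,dt\to0$. Multiplying (\ref{cl}) by $u$, we get $\int|\dot u|^2dt=\int|u|^4dt+o(1)$. For $\varrho=(|\dot u|^2+\frac12|u|^4)^{1/2}$ it follows that
$$2\pi(\min\varrho)^2\le\frac32\max|u|^3\int|u|\,dt+o(1)=o\big((\max\varrho)^{3/2}+1\big).$$
By Lemma \ref{ident} (ii), $\varrho$ is therefore bounded uniformly in $l$. Thus $u_l\to0$ uniformly and, by the equation, in $C^2$.

The linearization $u\mapsto\ddot u-i\eps u$ is an isomorphism from $C^2(\T,\C)$ onto $C(\T,\C)$. The inverse function theorem now gives existence and uniqueness for small $\delta$. For each $s$ the function $e^{-is}u(\cdot+s)$ is also a solution. Hence $u=be^{it}$, and $b\neq0$ because $\delta\ne0$. \epf

\noindent{\bf Proof of Theorem \ref{thC}.} As before, we may take $N=6$ and allow $|h|\le2\eps$. Let $\widetilde V$ and $p$ be given by Theorem \ref{thB} on $\C^2$, and let $\delta<\eps$ and $b$ be as in Lemma \ref{clock}. Take a smooth $\theta:[0,\infty)\to[0,1]$ vanishing near $0$, with $\theta(|b|)=1$. On $\C\times\C^2$ put $V(u,z)=\frac14|u|^4+\widetilde V(z)$ and
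$$h(u,z)=\Big(-\frac{i\eps u}{\sqrt{1+|u|^2}},\ -\theta(|u|)\,p\big(\arg(u/b),z\big)\Big).$$
If $(u,z)$ is a periodic solution, then $u=be^{it}$ by Lemma \ref{clock}. Hence $\ddot z+\nabla\widetilde V(z)=p(t,z)$, contrary to Theorem \ref{thB}. \epf

\begin{Rem}{\em
(a) With $h$ replaced by $0$, the system in Theorem \ref{thC} has infinitely many periodic solutions by \cite{BB}. So the gradient structure in that theorem is needed even for the existence of one solution, and it cannot be relaxed by a bounded term.

(b) In all three theorems the potential depends on $\eps$, and only solutions of period $2\pi$ are excluded.

(c) Theorem \ref{thA} settles the question under (V1) in all dimensions. We do not know whether, for $N=2$ or $N=3$, there is a counterexample satisfying (V2), or one with $p$ independent of $\dot x$.}
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BB} Bahri A., Berestycki H., {\em Existence of forced oscillations for some nonlinear differential equations}, Comm. Pure Appl. Math. 37 (1984), 403--442.

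\bibitem{BO} Boscaggin A., Ortega R., {\em Monotone twist maps and periodic solutions of systems of Duffing type}, Math. Proc. Cambridge Philos. Soc. 157 (2014), 279--296.

\bibitem{BH} Breunung T., Haller G., {\em When does a periodic response exist in a periodically forced multi-degree-of-freedom mechanical system?}, Nonlinear Dynam. 98 (2019), 1761--1780; arXiv:1907.03605.

\bibitem{CMZ} Capietto A., Mawhin J., Zanolin F., {\em A continuation approach to superlinear periodic boundary value problems}, J. Differential Equations 88 (1990), 347--395.

\bibitem{FS} Fonda A., Sfecci A., {\em Periodic solutions of weakly coupled superlinear systems}, J. Differential Equations 260 (2016), 2150--2162.

\bibitem{FL} Fu\v{c}\'{\i}k S., Lovicar V., {\em Periodic solutions of the equation $x''(t)+g(x(t))=p(t)$}, \v{C}asopis P\v{e}st. Mat. 100 (1975), 160--175.

\bibitem{Gi} Gidoni P., {\em Existence of a periodic solution for superlinear second order ODEs}, J. Differential Equations 345 (2023), 401--417; arXiv:2108.13722.

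\bibitem{Ha} Hartman P., {\em On boundary value problems for superlinear second order differential equations}, J. Differential Equations 26 (1977), 37--53.

\bibitem{Lo} Long Y., {\em Multiple solutions of perturbed superquadratic second order Hamiltonian systems}, Trans. Amer. Math. Soc. 311 (1989), 749--780.

\bibitem{St} Struwe M., {\em Multiple solutions of anticoercive boundary value problems for a class of ordinary differential equations of second order}, J. Differential Equations 37 (1980), 285--295.

\bibitem{Wh} Whitney H., {\em A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.

\end{thebibliography}
\end{document}
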